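\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amsfonts,booktabs}
\usepackage[title]{appendix}
\newtheorem{result}{Result}
\newcommand{\E}{\mathrm{E}}
\newcommand{\PP}{\mathrm{P}}
\title{Exact coverage of multiple imputation confidence intervals for missing outcomes in linear regression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Confidence intervals after multiple imputation are usually formed from Rubin's rules and the Barnard--Rubin degrees of freedom. Evidence on whether they attain their nominal coverage in finite samples has come from approximations and simulation. We study this question analytically for the normal linear model, with outcomes missing under a covariate dependent mechanism and a correctly specified imputation model. With infinitely many imputations, the interval is valid for all designs if and only if the confidence level is at most $2\Phi(\sqrt3)-1\approx91.7\%$. Above this level no number of imputations is enough. For designs in which the Barnard--Rubin formula does not overstate the observed-data degrees of freedom, the number of imputations required for validity is asymptotically $K\sqrt N$, where $N$ is the full-data residual degrees of freedom. We find the sharp constant $K$, which is about $0.49$ for a 95\% interval. Finally, we give modified degrees of freedom under which a fixed, sufficiently large number of imputations gives at least nominal coverage for every design and sample size.
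\end{abstract}

\section{Introduction}
Multiple imputation (MI) is a standard way of handling missing values in trials and surveys \cite{Rubin1987}. The missing values are replaced $m$ times by random draws, each completed data set is analysed, and the results are pooled. Its frequentist justification is \emph{confidence validity}, the requirement that actual coverage be at least nominal coverage \cite{Rubin1996}. This can fail when the imputation and analysis models disagree \cite{Meng1994}. A more basic question is whether it holds, at a given sample size and a given $m$, when the two models agree and are correct.

Rubin and Schenker \cite{RS1986} proposed a $t$ reference distribution based on a Satterthwaite approximation, and Schenker and Welsh \cite{SW1988} obtained large-sample theory for the linear model. Barnard and Rubin \cite{BR1999} adjusted the degrees of freedom (DF) for small samples, and their formula is now implemented in the main statistical packages. Other DF formulae have been proposed and compared \cite{Hesterberg1998,Lipsitz2002,Wagstaff2011,vonHippel2016}. However, these comparisons rest on moment matching and simulation, which cannot establish an inequality over all designs. Kim \cite{Kim2004} derived the exact bias of the MI variance estimator in linear regression. This does not determine coverage, because the estimate, its estimated variance and the DF are all random and mutually dependent. Common rules for choosing $m$ aim at efficiency or reproducibility \cite{White2011,vonHippel2020}. To our knowledge, conditions under which the interval attains nominal coverage have not been established even for this model.

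We have two aims. One is to determine when the Barnard--Rubin interval is valid in the normal linear model, in terms of the level, the design and the number of imputations. The other is to find DF for which validity holds uniformly over designs with a number of imputations that does not grow with the sample size.

Section \ref{model} sets out the model, and Section \ref{mi} describes MI and derives the exact distribution of the pooled statistics. Our four results are obtained in Section \ref{validity}. Section \ref{example} evaluates them at the usual confidence levels and Section \ref{discussion} discusses them. The longer derivations are in the appendices.

\section{Analysis with full data and with complete records}
\label{model}
Let $Y=X\beta+\epsilon$, where $X$ is a fully observed $n\times p$ matrix and $\epsilon\sim\mathcal N(0,\sigma^2I)$. The parameter of interest is $\theta=g^{T}\beta$ for a fixed $g\ne0$. Given $X$, missingness of the outcomes is independent of $Y$. All probabilities below are conditional on $X$ and on the missingness pattern.

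Suppose that $d\ge1$ outcomes are missing. Let $X_{\rm o}$ and $X_{\rm m}$ contain the rows of $X$ with observed and missing outcomes. We assume that $X_{\rm o}$ has rank $p$ and more than $p$ rows. The residual DF with full data and with complete records are
\[
N=n-p,\qquad \nu=N-d\ge1 .
\]
The corresponding least squares estimators of $\theta$ have variances $\sigma^2v_{\rm f}$ and $\sigma^2v_{\rm o}$, where $v_{\rm f}=g^T(X^TX)^{-1}g$ and $v_{\rm o}=g^T(X_{\rm o}^TX_{\rm o})^{-1}g$. Define
\[
\gamma=1-v_{\rm f}/v_{\rm o},\qquad \rho=d/N .
\]
Thus $\gamma$ is the fraction of information about $\theta$ that is missing, and $\rho$ is the fraction of residual DF that is missing. We call $(\nu,d,\gamma)$ the \emph{design}. Every triple with integers $\nu,d\ge1$ and $0\le\gamma<1$ occurs: take $p=1$, $X_{\rm o}^TX_{\rm o}=1$ and $X_{\rm m}^TX_{\rm m}=\gamma/(1-\gamma)$.

Let $\hat\beta$, $\hat\theta$ and $s^2$ be the usual complete records estimates. Then
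\[
T_0=(\hat\theta-\theta)/(s\sqrt{v_{\rm o}})\sim t_\nu .
\]
Fix $\alpha\in(0,1)$. We write $q(y)$ for the upper $\alpha/2$ point of the $t$ distribution with $1/y$ DF, which increases with $y$, and put
\[
z=q(0)=\Phi^{-1}(1-\alpha/2),\qquad a=(1+z^2)/2 .
\]
The standard normal density is denoted by $\phi$. An interval is \emph{valid} for a design if its coverage is at least $1-\alpha$.

\section{Multiple imputation}
\label{mi}
\subsection{Imputation and pooling}
We use the standard Bayesian regression imputation \cite{Rubin1987,SW1988}. Independently for $l=1,\dots,m$, with $m\ge2$, draw $R_l\sim\nu/\chi^2_\nu$ and set $\sigma_l^2=s^2R_l$. Then draw $\beta_l\sim\mathcal N(\hat\beta,\sigma_l^2(X_{\rm o}^TX_{\rm o})^{-1})$ and impute the missing outcomes by $Y_l\sim\mathcal N(X_{\rm m}\beta_l,\sigma_l^2I)$.

Least squares on the $l$th completed data set gives an estimate $\hat\theta_l$ and an estimated variance $W_l$. Let $\bar\theta$ and $W$ be their averages, and let $B$ be the sample variance of the $\hat\theta_l$. The MI interval with $1/y$ DF is
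\begin{equation}
\bar\theta\pm q(y)\sqrt{W+(1+1/m)B}. \label{interval}
\end{equation}
Put $\hat\lambda=(1+1/m)B/\{W+(1+1/m)B\}$. The Barnard--Rubin (BR) interval uses
\begin{equation}
y_{\rm BR}=\frac{\hat\lambda^2}{m-1}+\frac1{N'(1-\hat\lambda)},\qquad N'=\frac{N(N+1)}{N+3}. \label{br}
\end{equation}
We also consider, for a constant $c<m$, the modified choice
\begin{equation}
y_c=\frac{\hat\lambda^2}{m-c}+\frac1\nu. \label{mod}
\end{equation}

\subsection{Exact distribution of the pooled statistics}
Let $\Omega=I+X_{\rm m}(X_{\rm o}^TX_{\rm o})^{-1}X_{\rm m}^T$. Then $Y_l-X_{\rm m}\hat\beta=\sigma_l\Omega^{1/2}w_l$, where the $w_l\sim\mathcal N(0,I_d)$ are independent of each other, of the $R_l$ and of the data. The completed-data estimate of $\beta$ is
\[
\hat\beta+(X^TX)^{-1}X_{\rm m}^T(Y_l-X_{\rm m}\hat\beta).
\]
Since $I-X_{\rm m}(X^TX)^{-1}X_{\rm m}^T=\Omega^{-1}$, the completed-data residual sum of squares is $\nu s^2+\sigma_l^2|w_l|^2$. Also
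\[
(X^TX)^{-1}X_{\rm m}^T\Omega X_{\rm m}(X^TX)^{-1}=(X_{\rm o}^TX_{\rm o})^{-1}-(X^TX)^{-1}.
\]
After a fixed rotation of the $w_l$, we therefore have
\[
\hat\theta_l=\hat\theta+s\sqrt{v_{\rm o}\gamma}\;T_l,\qquad W_l=s^2v_{\rm o}(1-\gamma)U_l,
\]
where
\begin{equation}
T_l=\sqrt{R_l}\,w_{l1}\sim t_\nu,\qquad U_l=\frac{\nu+R_l|w_l|^2}{N}=1+\rho\left(\frac{R_l|w_l|^2}{d}-1\right). \label{TU}
\end{equation}
Let $\bar T$ and $S^2$ be the sample mean and variance of $T_1,\dots,T_m$, and let $\bar U$ be the mean of the $U_l$. These are independent of $T_0$. The coverage of (\ref{interval}) is exactly
\begin{equation}
C=\PP\left(|T_0+\sqrt\gamma\,\bar T|\le q(y)\sqrt V\right),\qquad V=(1-\gamma)\bar U+\gamma(1+1/m)S^2 . \label{cover}
\end{equation}
Moreover $1-\hat\lambda=(1-\gamma)\bar U/V$, so both choices of DF have the form
\begin{equation}
y=\frac{\hat\lambda^2}{m-c}+\kappa\left(\frac V{\bar U}\right)^{\iota}. \label{family}
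\end{equation}
The BR choice has $c=1$, $\iota=1$ and $\kappa=1/\{N'(1-\gamma)\}$. The modified choice has $\iota=0$ and $\kappa=1/\nu$. In particular, coverage depends on $X$, $g$ and the missingness pattern only through the design, and it does not depend on $\beta$ or $\sigma$.

We call a design \emph{regular} if
\[
N'(1-\gamma)\le\nu .
\]
This says that the BR observed-data DF, evaluated at the true $\gamma$, do not exceed the residual DF actually observed. Equivalently, $\kappa\ge1/\nu$ for the BR choice. Every design with $\gamma\ge\rho$ is regular. For a single mean, $\gamma=d/n$, and the design is regular exactly when $\rho\le2/3$.

\section{Validity of MI intervals}
\label{validity}
\subsection{Infinitely many imputations}
\label{infinite}
We first let $m\to\infty$ for a fixed design. If $\nu\le2$, then $V\to\infty$ and the coverage tends to one (Appendix \ref{appbounded}). Suppose that $\nu\ge3$, and write
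\[
\tau_\nu^2=\frac{\nu}{\nu-2},\qquad H_\nu(x)=\PP(|t_\nu|>\tau_\nu x),\qquad H_\infty(x)=2\{1-\Phi(x)\}.
\]
In the limit, $\bar T=0$, $S^2=\tau_\nu^2$ and
\begin{equation}
V\ge\bar U=1+\frac{2\rho}{\nu-2}=\frac{\tau_\nu^2}{\tau_N^2}>1. \label{limit}
\end{equation}
For a regular design we then have $y_{\rm BR}=\kappa V/\bar U\ge1/\nu$, so $C>1-\alpha$ by (\ref{cover}).

For a general design, $y_{\rm BR}\ge1/N'$, and so
\begin{equation}
1-C\le H_\nu\bigl(q(1/N')/\tau_N\bigr). \label{upper}
\end{equation}
Equality holds when $\gamma=0$, and in that case $1-C\to H_\nu(z)$ as $d\to\infty$. Appendix \ref{appmono} shows that
\begin{equation}
H_\nu(x)\text{ is strictly increasing in }\nu\in(2,\infty]\text{ whenever }0<x\le\sqrt3 . \label{mono}
\end{equation}
Suppose that $z\le\sqrt3$ and put $x=q(1/N)/\tau_N$. Then $H_N(x)=\alpha=H_\infty(z)>H_N(z)$, so $x<z$. Since $N'<N$, (\ref{upper}) and (\ref{mono}) give $1-C\le H_\nu(x)<H_N(x)=\alpha$. If instead $z>\sqrt3$, then $H_\nu(z)>\alpha$ for large $\nu$, by (\ref{gammazero}) below with $m=\infty$.

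The worst case can be identified when $z\ge2$. Wallace's inequality \cite{Wallace1959} states that $q(1/f)^2\ge f(e^{z^2/f}-1)$ for $f>0$. Hence
\[
\frac{q(1/N')^2}{z^2}\ge1+\frac2{N'}+\frac8{3N'^2}\ge1+\frac2{N-2}=\tau_N^2 .
\]
Because $N'-(N-2)=6/(N+3)$, the second inequality is equivalent to $2(N+3)(N-2)\ge9N'$. This holds for $N=4$, where $N'=20/7$, and for $N\ge5$, where it holds even with $N$ in place of $N'$. Thus (\ref{upper}) gives $1-C\le H_\nu(z)$. We have shown the following.

\begin{result}\label{r1}
With infinitely many imputations, the BR interval is valid at every level for every regular design. It is valid for all designs if and only if $z\le\sqrt3$. Its infimum coverage over all designs is at most
\[
\inf_{\nu\ge3}\PP\left(|t_\nu|\le z\sqrt{\nu/(\nu-2)}\right),
\]
where $\nu$ ranges over the integers, with equality when $z\ge2$.
\end{result}

\subsection{A fixed number of imputations}
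Take $\gamma=0$. This occurs, for example, when $\theta$ is the mean of a fully observed group and the variance is pooled with a second, incomplete group. Then $y_{\rm BR}=1/N'$. As $d\to\infty$ with $\nu$ and $m$ fixed, $V$ converges in distribution to the mean $\bar R$ of the $R_l$. The coverage therefore tends to $\E\,G(\bar R/R_0)$, where $R_0$ is a further independent copy of $R_1$ and
\[
G(x)=2\Phi(z\sqrt x)-1,\qquad G'(1)=z\phi(z),\qquad G''(1)=-az\phi(z).
\]
As $\nu\to\infty$, the variable $\bar R/R_0-1$ has mean $2/\nu+O(\nu^{-2})$, second moment $2(1+1/m)/\nu+O(\nu^{-2})$ and third absolute moment $O(\nu^{-3/2})$. Since $G$ is bounded and is smooth near 1, Taylor's theorem gives
\begin{equation}
\E\,G(\bar R/R_0)=1-\alpha+\frac{z\phi(z)}{\nu}\left\{2-a\left(1+\frac1m\right)\right\}+O(\nu^{-3/2}). \label{gammazero}
\end{equation}
The same calculation applies to $m=\infty$, with $\bar R=\tau_\nu^2$. Since $a\ge2$ exactly when $z\ge\sqrt3$, we obtain the next result.

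\begin{result}\label{r2}
If $z\ge\sqrt3$, then for every finite $m\ge2$ there is a design for which the BR interval is not valid.
\end{result}

\subsection{The number of imputations needed}
\label{number}
Where infinitely many imputations give validity, we now find how many are needed. Define
\begin{align*}
A&=\frac{2(\gamma+\rho-\gamma\rho)}{\nu}+a\left(\kappa-\frac1\nu\right),\\
D(\gamma)&=\gamma^2(1-\gamma)\left\{\frac{(1+2z^2)(3+z^2)}{3}\,\gamma-(1+z^2)\right\}.
\end{align*}
Fix $c$, $\iota\in\{0,1\}$ and $L>0$, and regard $\kappa$ in (\ref{family}) as a free parameter. Appendix \ref{appexp} shows that along \emph{any} sequence of designs with $m\to\infty$, $\nu\to\infty$ and $0\le\kappa\le L/\nu$,
\begin{multline}
C-(1-\alpha)=z\phi(z)\left\{A-\frac{D(\gamma)-a(c-1)\gamma^2}{m^2}\right\}\\
+o\left(\frac{\gamma+\rho}{\nu}+\left|\kappa-\frac1\nu\right|+\frac{\gamma^2}{m^2}\right). \label{expansion}
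\end{multline}
No relation between $m$ and $\nu$ is assumed. The remainder shrinks with the amount of missing data, which allows us to determine the sign of the left side uniformly over designs.

Put $a_0=\min(a,2)$ and
\begin{equation}
\Lambda(\gamma)=2\gamma+\frac{a_0\gamma}{1-\gamma},\qquad K^2=\max_{0<\gamma<1}\frac{D(\gamma)}{\Lambda(\gamma)} . \label{K}
\end{equation}
The ratio tends to zero at both endpoints and is positive near $\gamma=1$. So $K>0$, and the maximum is attained at some $\gamma_*\in(0,1)$. Fix $\eta\in(0,K)$.

\subsubsection{Sufficiency}
Consider regular designs, or arbitrary designs if $z<\sqrt3$. Suppose that the BR interval were invalid along a sequence with $N\to\infty$ and $m\ge(K+\eta)\sqrt N$. Appendix \ref{appbounded} excludes any subsequence with constant $\nu$, so $\nu\to\infty$.

We have $\kappa\ge1/\nu$ or $a<2$, and in either case $a(\kappa-1/\nu)\ge a_0(\kappa-1/\nu)$. Using $(1-\rho)/\nu=1/N$, $\nu\le N$ and $\kappa\ge1/\{N(1-\gamma)\}$, we find
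\[
A\ge\frac{2-a_0}{\nu}+a_0\kappa-\frac{2(1-\gamma)}N\ge\frac{\Lambda(\gamma)}N .
\]
Hence
\begin{equation}
D(\gamma)\le K^2NA . \label{DA}
\end{equation}
Choose $L>1$ with $a(L-1)K^2\ge\max_{[0,1]}D$. Whenever $\kappa>L/\nu$, replace $\kappa$ by $L/\nu$. This can only lower the coverage. It also preserves (\ref{DA}), because after the replacement $NA\ge a(L-1)$.

Next we check that the remainder in (\ref{expansion}) is $o(A)$. If $\kappa\ge1/\nu$, then $A\ge(\gamma+\rho)/\nu+a|\kappa-1/\nu|$. Otherwise $a<2$ and $|\kappa-1/\nu|\le1/\nu-1/N=\rho/\nu$, so $A\ge(1-a/2)(\gamma+\rho)/\nu$. In both cases $\gamma^2/m^2\le\gamma/(K^2\nu)=O(A)$. Therefore
\[
C-(1-\alpha)\ge z\phi(z)A\left\{1-\frac{K^2}{(K+\eta)^2}-o(1)\right\}.
\]
The right side is eventually positive, which is a contradiction.

\subsubsection{Necessity}
Take $\gamma=\gamma_*$, with $d=1$ if $a\le2$ and $d=\lfloor\gamma_*N\rfloor$ if $a>2$. For large $N$ we have $\rho\le\gamma$, so the design is regular. Also $\kappa=O(1/\nu)$ and $NA\to\Lambda(\gamma_*)=D(\gamma_*)/K^2$. If $m\to\infty$ with $m\le(K-\eta)\sqrt N$, the remainder in (\ref{expansion}) is $o(m^{-2})$, and
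\[
\limsup\,m^2\{C-(1-\alpha)\}\le z\phi(z)D(\gamma_*)\left\{\frac{(K-\eta)^2}{K^2}-1\right\}<0 .
\]
Hence there is an $m_1$ such that the interval is invalid whenever $m_1\le m\le(K-\eta)\sqrt N$. For $z\ge1$, Appendix \ref{appsmall} deals with the finitely many smaller values of $m$. Together with sufficiency, this gives our main result.

\begin{result}\label{r3}
Let $K$ be given by (\ref{K}) and let $0<\eta<K$. There are $N_1$ and $m_1$, depending only on $\alpha$ and $\eta$, such that the following hold for each $N\ge N_1$.
\begin{enumerate}
\item[(i)] If $m\ge(K+\eta)\sqrt N$, the BR interval is valid for every regular design with $\nu+d=N$. If $z<\sqrt3$, it is valid for every design with $\nu+d=N$.
\item[(ii)] If $m_1\le m\le(K-\eta)\sqrt N$, it is invalid for some regular design with $\nu+d=N$. When $z\ge1$, one may take $m_1=2$.
\end{enumerate}
\end{result}

\subsection{Modified degrees of freedom}
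The two sources of undercoverage correspond to the two terms of (\ref{br}), and (\ref{mod}) alters both. Maximising a quadratic in $\gamma$ gives
\begin{equation}
c_*:=1+\max_{0<\gamma<1}\frac{D(\gamma)}{a\gamma^2}
=1+\frac{2z^4(2+z^2)^2}{3(1+z^2)(1+2z^2)(3+z^2)} . \label{cstar}
\end{equation}
Let $c>c_*$, and suppose that the interval based on $y_c$ were invalid along a sequence of designs with $m\to\infty$. Appendix \ref{appbounded} again forces $\nu\to\infty$. With $\kappa=1/\nu$, the expression in braces in (\ref{expansion}) is at least
\[
\frac{\gamma+\rho}{\nu}+\frac{a(c-c_*)\gamma^2}{m^2}.
\]
This is positive and dominates the remainder, which is a contradiction. Conversely, let $c<c_*$, and choose $\gamma$ with $D(\gamma)>a(c-1)\gamma^2$. With $d=1$ and $\nu=m^3$, (\ref{expansion}) is negative for all large $m$.

\begin{result}\label{r4}
If $c>c_*$, there is an $m_0$, depending only on $\alpha$ and $c$, such that the interval (\ref{interval}) with $y=y_c$ is valid for every $m\ge m_0$ and every design, whatever its sample size. If $c<c_*$, it is invalid for some design at every sufficiently large $m$.
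\end{result}

\section{Example}
\label{example}
Table \ref{tab} gives the constants (\ref{K}) and (\ref{cstar}) at three common levels. For a 95\% interval the threshold is close to $\sqrt N/2$, which is about 50 imputations when $N=10{,}000$. The least favourable regular designs have $\gamma\approx\rho\approx0.61$, as in the estimation of a single mean with 61\% of the outcomes missing. Result \ref{r4} applies at this level with $c=3$.

\begin{table}[h]
\centering
\caption{Constants in Results \ref{r3} and \ref{r4}, to two decimal places.}
\label{tab}
\begin{tabular}{cccc}
\toprule
Level & $K$ & $c_*$ & BR valid for all designs when $m=\infty$\\
\midrule
90\% & 0.36 & 1.80 & Yes\\
95\% & 0.49 & 2.17 & No\\
99\% & 0.83 & 3.08 & No\\
\bottomrule
\end{tabular}
\end{table}

The shortfall that is due to finite $m$ is small. At the 95\% level, the term $z\phi(z)D(\gamma)/m^2$ in (\ref{expansion}) is at most about $0.16/m^2$. The shortfall for designs that are not regular can be larger, and it persists as $m\to\infty$. Take $\gamma=0$, $m=\infty$ and $d\to\infty$, so that the error rate is $H_\nu(z)$. A nominal error rate of 5\% then becomes 5.3\% at $\nu=6$, one of 1\% becomes 2.2\% at $\nu=4$, and one of 0.1\% becomes 1.1\% at $\nu=3$.

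\section{Discussion and conclusion}
\label{discussion}
We have shown that a correctly specified, proper imputation model does not by itself make the BR interval valid. Above the level $2\Phi(\sqrt3)-1$ it fails for some designs however many imputations are used. These are designs in which the missing outcomes carry a greater share of the information about $\sigma^2$ than about $\theta$, so that (\ref{br}) overstates the observed-data DF.

For regular designs, validity is decided by two opposing terms. Drawing $\sigma^2$ inflates the pooled variance by a relative amount of order $1/\nu$; this is the bias found by Kim \cite{Kim2004}. Estimating the DF from the imputations can reduce coverage by an amount of order $1/m^2$, as it does in the two-sample problem studied by Welch and Aspin \cite{Welch1947,Aspin1948}. Their balance explains why larger studies need more imputations for exact validity.

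Our results have limitations. They concern a scalar parameter in the normal linear model with fully observed covariates. The complete records $t$ interval is exact there, so the model serves as a test of the pooling rules, and we make no claim about other models. The constants $\sqrt3$, $K$ and $c_*$ are sharp, but we have not obtained numerical values for $N_1$ and $m_0$. Thus $K\sqrt N$ is an asymptotic threshold and does not certify a particular pair $(N,m)$.

In conclusion, exact validity of the BR interval over regular designs requires the number of imputations to grow like $\sqrt N$. Using the observed residual DF and subtracting a slightly larger constant from $m$, as in (\ref{mod}), removes both this requirement and the restriction on the design.

\begin{appendices}
\section{Proof of (\ref{mono})}
\label{appmono}
Let $\nu>2$, $\delta>0$ and $\nu'=\nu+\delta$. We may write $\chi^2_\nu=b\,\chi^2_{\nu'}$ with an independent $b\sim{\rm Beta}(\nu/2,\delta/2)$. Hence $t_\nu/\tau_\nu$ has the distribution of $\sqrt M\,t_{\nu'}/\tau_{\nu'}$, where
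\[
M=\frac{\nu-2}{(\nu'-2)b}
\]
is independent of $t_{\nu'}$. It satisfies $\E M=1$ and $M\ge1-\delta/(\nu-2)$. Thus $H_\nu(x)=\E\,\psi(M)$, where $\psi(v)=H_{\nu'}(x/\sqrt v)$.

With $w=x/\sqrt v$, the derivative $\psi'(v)$ is a positive multiple of
\[
w^3\left(1+\frac{w^2}{\nu'-2}\right)^{-(\nu'+1)/2},
\]
which increases on $0<w\le\sqrt3$. So $\psi$ is concave on $[1,\infty)$ when $x\le\sqrt3$. The part of the support of $M$ below 1 has length $O(\delta)$, and $\psi''$ is bounded there as $\delta\to0$. Therefore
\[
\psi(M)\le\psi(1)+\psi'(1)(M-1)+O(\delta^2).
\]
Taking expectations gives $H_\nu(x)\le H_{\nu+\delta}(x)+O(\delta^2)$, so $\partial H_\nu(x)/\partial\nu\ge0$. Finally, $H_\nu(x)$ is positive and real analytic in $\nu$, and tends to zero as $\nu\downarrow2$. It is therefore not constant on any interval, and (\ref{mono}) follows.

\section{Derivation of equation (\ref{expansion})}
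\label{appexp}
Put $\varepsilon=1/\nu$. Constants in $O(\cdot)$ depend only on $\alpha$, $c$ and $L$, and $m$ and $\nu$ are taken large. We compare $C$ with the \emph{known-variance} case, marked by a superscript 0, in which $R_l=U_l=1$, $T_0\sim\mathcal N(0,1)$ and $\kappa=\varepsilon=0$.

\subsection*{Smoothness}
The $t$ density with $1/\varepsilon$ DF is proportional to $\exp\{-(1+\varepsilon)x^2\ell(\varepsilon x^2)/2\}$, where $\ell(w)=\log(1+w)/w$ has bounded derivatives on $[0,\infty)$. For $0\le\varepsilon\le\varepsilon_0$, each $\varepsilon$-derivative of this expression is bounded by a polynomial in $x$ times $(1+\varepsilon_0x^2)^{-1/(2\varepsilon_0)}$. Taking $\varepsilon_0$ small, we may differentiate its integrals any fixed number of times, including at $\varepsilon=0$. By the implicit function theorem, $q$ is equally smooth at 0. Its standard expansion \cite[26.7.5]{AS1964} is
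\[
q(y)=z+\frac{z^3+z}{4}\,y+\frac{5z^5+16z^3+3z}{96}\,y^2+O(y^3),
\]
and so
\begin{equation}
q(y)^2/z^2=1+ay+a_2y^2+O(y^3),\qquad a_2=(3+11z^2+4z^4)/24 . \label{qexp}
\end{equation}
Let $\Psi(x,y,\mu;\varepsilon)=\PP(|T_0+\mu|\le q(y)\sqrt x)$. This is smooth near $(1,0,0;0)$, and at that point $\Psi_x=z\phi(z)$ and $\Psi_y=az\phi(z)$. Also $\Psi(1,\varepsilon,0;\varepsilon)=1-\alpha$ exactly.

Define
\[
u=\bar U-1,\qquad \xi=\gamma\{(1+1/m)S^2-1\},\qquad \mu=\sqrt\gamma\,\bar T .
\]
Then $V=1+(1-\gamma)u+\xi$ and $\hat\lambda=(\gamma+\xi)/V$. By (\ref{cover}) and (\ref{family}), $C=\E\,h(u,\xi,\mu)$, where $h=\Psi(V,y,\mu;\varepsilon)$. The function $h$ is bounded, and near the origin it is smooth jointly in its arguments and the parameters $(\gamma,1/m,\kappa,\varepsilon)$. Hence, for all possible values of the arguments,
\begin{equation}
h=\sum_{i+j+k\le5}h_{ijk}\,u^i\xi^j\mu^k+O(u^6+\xi^6+\mu^6). \label{taylor}
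\end{equation}
The coefficients are bounded, $h_{ijk}-h^0_{ijk}=O(\varepsilon)$, and
\[
h_{100}=(1-\gamma)z\phi(z)+o(1),\qquad h_{010}=z\phi(z)+o(1).
\]

\subsection*{Moments}
Let $M_{ijk}=\E(u^i\xi^j\mu^k)$, which is zero for odd $k$ by symmetry. From (\ref{TU}),
\begin{equation}
M_{100}-M^0_{100}=\frac{2\rho}{\nu-2},\qquad M_{010}-M^0_{010}=\frac{2\gamma(1+1/m)}{\nu-2}. \label{first}
\end{equation}
We claim that
\begin{equation}
M_{ijk}-M^0_{ijk}=O\{(\gamma+\rho)\,\varepsilon\,(m^{-1}+\varepsilon)\},\qquad 2\le i+j+k\le6 . \label{higher}
\end{equation}

Consider one triple $(U-1,T^2-1,T)$. For each fixed integer $j$, $\E R^j=1+O(\varepsilon)$, so the moments of $T$ differ from normal moments by $O(\varepsilon)$. Each fixed $L^r$ norm of $U-1$ has square $O\{\rho^2(\varepsilon+1/d)\}=O(\rho\varepsilon)$. Hence a mixed moment containing $U-1$ at least twice is $O(\rho\varepsilon)$. A mixed moment containing it exactly once is $O(\varepsilon)$, because
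\[
\E(U-1\mid R,T)=\frac{T^2-1+(d-1)(R-1)}{N},\qquad \E\{(R-1)T^j\}=O(\varepsilon).
\]
It follows that each joint cumulant of the triple differs from its known-variance value by $O(\varepsilon)$, and that the cumulants of $U-1$ alone are $O(\rho\varepsilon)$.

Let $(u,J,\bar T)$ be the average of the $m$ independent triples. Its cumulants of order $r$ are $m^{1-r}$ times those of one triple, and its means are $O(\varepsilon)$. By the formula for moments in terms of cumulants, each moment of $(u,J,\bar T)$ of degree at least two differs from its known-variance value by $O\{\varepsilon(m^{-1}+\varepsilon)\}$. For powers of $u$ alone there is a further factor $\rho$, which proves (\ref{higher}) when $j=k=0$. For the other cases, note that
\[
\xi=\gamma\left\{\frac2{m-1}+\frac{m+1}{m-1}\,(J-\bar T^2)\right\}.
\]
If $j+k\ge1$ and $k$ is even, then $u^i\xi^j\mu^k$ is $\gamma^{j+k/2}\le\gamma$ times a polynomial in $(u,J,\bar T)$ with bounded coefficients. When $i+j+k\ge2$, its linear coefficients are $O(1/m)$. This proves (\ref{higher}). The same representation gives
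\begin{equation}
M^0_{ijk}=O(\gamma/m)\quad(1\le i+j+k\le6),\qquad M^0_{600}+M^0_{060}+M^0_{006}=O(\gamma^3/m^3). \label{gauss}
\end{equation}

\subsection*{Comparison with the known-variance case}
Write $\Psi(1,\varepsilon+w,0;\varepsilon)=1-\alpha+w\,\omega(w,\varepsilon)$, where $\omega$ is Lipschitz and $\omega(0,0)=az\phi(z)$. With $w_0=\gamma^2/(m-c)$,
\begin{align*}
h_{000}-h^0_{000}&=(w_0+\kappa-\varepsilon)\,\omega(w_0+\kappa-\varepsilon,\varepsilon)-w_0\,\omega(w_0,0)\\
&=(\kappa-\varepsilon)\{az\phi(z)+o(1)\}+O(\gamma^2\varepsilon/m).
\end{align*}
For each other term in (\ref{taylor}), (\ref{gauss}) gives
\[
h_{ijk}M_{ijk}-h^0_{ijk}M^0_{ijk}=h_{ijk}(M_{ijk}-M^0_{ijk})+O(\gamma\varepsilon/m).
\]
We sum these, using (\ref{first}) and (\ref{higher}), and bound the remainder in (\ref{taylor}) by (\ref{higher}) and (\ref{gauss}). This yields
\begin{equation}
C-C^0=z\phi(z)A+o\{(\gamma+\rho)\varepsilon+|\kappa-\varepsilon|+\gamma^2/m^2\}. \label{compare}
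\end{equation}

\subsection*{The known-variance case}
This is a two-sample problem with one known variance, and the coefficient below agrees with the series of Welch and Aspin \cite{Welch1947,Aspin1948}. We derive it in order to control the remainder for small $\gamma$.

Here $\bar T$ is normal and independent of $S^2\sim\chi^2_f/f$, where $f=m-1$. Put
\[
\lambda=\frac{\gamma(1+1/m)}{1+\gamma/m},\qquad \delta=S^2-1,\qquad x=1+\lambda\delta .
\]
Then $\hat\lambda=\lambda S^2/x$, and
\begin{equation}
C^0=\E\,G(1+\Delta),\qquad 1+\Delta=x\,q\!\left(\frac{\hat\lambda^2}{m-c}\right)^{2}\Big/z^2 . \label{C0}
\end{equation}
We have $x\ge\min(1,S^2)$, and all fixed positive and negative moments of $S^2$ are bounded for large $f$. Thus (\ref{qexp}) gives
\[
\Delta=\lambda\delta+\frac{a\lambda^2}{m-c}\{1+(2-\lambda)\delta+(1-\lambda)^2\delta^2\}+\frac{a_2\lambda^4}{f^2}+O(\lambda^2f^{-5/2})
\]
in each fixed $L^r$ norm. Now $\E\delta^2=2/f$, $\E\delta^3=8/f^2$ and $\E\delta^4=12/f^2+O(f^{-3})$. Up to errors $O(\lambda^2f^{-5/2})$,
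\begin{align*}
\E\Delta&=a\lambda^2/f+\{a(c-1)\lambda^2+2a\lambda^2(1-\lambda)^2+a_2\lambda^4\}/f^2,\\
\E\Delta^2&=2\lambda^2/f+\{4a\lambda^3(2-\lambda)+a^2\lambda^4\}/f^2,\\
\E\Delta^3&=(8\lambda^3+6a\lambda^4)/f^2,\qquad \E\Delta^4=12\lambda^4/f^2,
\end{align*}
and $\E|\Delta|^5=O(\lambda^2f^{-5/2})$. The first four derivatives of $G$ at 1, divided by $z\phi(z)$, are
\[
1,\qquad -a,\qquad \frac{z^4+2z^2+3}{4},\qquad -\frac{z^6+3z^4+9z^2+15}{8}.
\]
In the Taylor expansion of $\{C^0-(1-\alpha)\}/\{z\phi(z)\}$ the terms in $1/f$ cancel. The coefficient of $1/f^2$ is
\[
a(c-1)\lambda^2+(1+z^2)\lambda^2-\frac{6+10z^2+2z^4}{3}\lambda^3+\frac{3+7z^2+2z^4}{3}\lambda^4,
\]
which equals $a(c-1)\lambda^2-D(\lambda)$. Since $\lambda=\gamma\{1+O(1/m)\}$,
\[
C^0=1-\alpha-z\phi(z)\,\frac{D(\gamma)-a(c-1)\gamma^2}{m^2}+O(\gamma^2m^{-5/2}).
\]
Together with (\ref{compare}), this proves (\ref{expansion}).

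\section{Designs with few complete records}
\label{appbounded}
Consider a sequence of designs with $\nu$ constant and $m\to\infty$. We show that $\liminf C>1-\alpha$ in each of three cases:
\begin{enumerate}
\item[(a)] $y=y_{\rm BR}$ and the designs are regular;
\item[(b)] $y=y_c$;
\item[(c)] $y=y_{\rm BR}$, $z<\sqrt3$ and $N\to\infty$.
\end{enumerate}
Since $\rho\ge1/(\nu+1)$, we may pass to a subsequence on which $\rho\to\rho_0>0$ and $\gamma$ converges.

Suppose first that $\nu\le2$. Then $\E R_l=\infty$, while $U_l\ge\rho R_l|w_l|^2/d$ and $\PP(|w_l|^2/d\ge1/2)$ is bounded away from zero in $d$. By truncation, $\bar U\to\infty$ in probability. Also $S^2\to\infty$, because $t_\nu$ has no finite second moment. Hence $V\to\infty$ in probability. The mean $\bar T$ is standard Cauchy if $\nu=1$ and tends to zero if $\nu=2$. As $q(y)\ge z$, we obtain $C\to1$, without using (a), (b) or (c).

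Now suppose that $\nu\ge3$. The $U_l$ are bounded in $L^{5/4}$ uniformly in $d$, so the weak law of large numbers applies. In probability,
\[
\bar T\to0,\qquad S^2\to\tau_\nu^2,\qquad \bar U\to u_0=1+\frac{2\rho_0}{\nu-2}\in(1,\tau_\nu^2],\qquad V\to v_0\ge u_0 .
\]
In cases (a) and (b), (\ref{family}) gives $y\ge1/\nu-o_p(1)$, so
\[
\liminf C\ge\PP\left(|t_\nu|\le q(1/\nu)\sqrt{u_0}\right)>1-\alpha .
\]
In case (c), $\rho_0=1$ and $u_0=\tau_\nu^2$. Then $\liminf C\ge1-H_\nu(z)>1-\alpha$ by (\ref{mono}).

\section{Small numbers of imputations}
\label{appsmall}
Let $z\ge1$, and fix $m\ge2$ and $f=m-1$. For fixed $\gamma\in(0,1)$ and $d=1$, the design is regular for large $N$, and the BR coverage tends to the value $C^0$ in (\ref{C0}) with $c=1$. It therefore suffices to show that $C^0<1-\alpha$ for some $\lambda\in(0,1)$. At $\lambda=1$ we have $C^0=1-\alpha$.

Let $F_f$ and $p_f$ be the distribution function and density of $t_f$. Put
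\[
t=q(1/f)\ge1,\qquad \zeta=-2\,\frac{{\rm d}\log t^2}{{\rm d}\log f}=\frac{4f\,\partial_fF_f(t)}{t\,p_f(t)} .
\]
We first show that
\begin{equation}
\zeta>\frac{1+t^2}{f+t^2}. \label{zeta}
\end{equation}
This is equivalent to $\Theta(t)>0$, where
\[
\Theta(x)=\partial_fF_f(x)-p_f(x)\,\frac{x(1+x^2)}{4f(f+x^2)},\qquad \Theta(0)=\Theta(\infty)=0 .
\]
With $w=x^2/(f+x^2)$, differentiation gives $\Theta'(x)=p_f(x)k(w)$, where
\[
k(w)=k_0+\frac w{f^2}+\frac{2f-3}{4f^2}\,w^2-\sum_{j\ge3}\frac{w^j}{2j}.
\]
The constant is $k_0=\partial_f\log p_f(0)-1/(4f^2)$. By the integral formula for the digamma function and the inequality $\tanh v\ge v-v^3/3$,
\[
k_0=\int_0^\infty e^{-fv}\left\{\frac12\tanh\frac v2-\frac v4\right\}{\rm d}v\ge-\frac1{8f^4}.
\]
The coefficients of the power series $k'$ change sign once, so $k$ increases and then decreases to $-\infty$. Thus $\Theta$ decreases on an initial interval, then increases, and then decreases strictly to zero. It is enough to prove that $\Theta(1)>0$.

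For $0\le x\le1$ we have $w\le1/2$ and
\[
\sum_{j\ge3}\frac{w^j}{2j}\le\frac{w^3}{6(1-w)}\le\frac{w^2}{6f}.
\]
Hence $k(w)\ge-1/(8f^4)+19w/(24f^2)$. So $\Theta(1)>0$ provided that the mean of $w$, under the density proportional to $p_f$ on $[0,1]$, exceeds $3/(19f^2)$. For $f=1$ this mean is $1/2-1/\pi>3/19$. For $f\ge2$, use $w\ge x^2/(f+1)$ and $1-3x^2/4\le p_f(x)/p_f(0)\le1$. The mean is then at least $11/\{60(f+1)\}>3/(19f^2)$. This proves (\ref{zeta}).

Now put $\lambda=1-b$ with $b\downarrow0$. In (\ref{C0}), $x=b+(1-b)S^2$ and $\hat\lambda=1-b/x$. Since $q^2$ is twice continuously differentiable on $[0,1]$,
\begin{equation}
Z_b:=x\,q(\hat\lambda^2/f)^2=t^2\{S^2+b(1-S^2-\zeta)\}+O(b^2/x), \label{Zb}
\end{equation}
and $C^0=\E\{2\Phi(\sqrt{Z_b})-1\}$. The difference quotient $2\{\Phi(\sqrt{Z_b})-\Phi(tS)\}/b$ converges pointwise to
\begin{equation}
t\,S^{-1}\phi(tS)(1-S^2-\zeta). \label{quot}
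\end{equation}

Suppose that $f\ge2$. Since $x\ge b$, (\ref{Zb}) bounds the quotient in absolute value by a constant times $(1+S^2)/S$, which is integrable. Under the law of $S^2$ weighted by $S^{-1}\phi(tS)$, the mean of $S^2$ is $(f-1)/(f+t^2)$. The expectation of (\ref{quot}) is therefore a positive multiple of $(1+t^2)/(f+t^2)-\zeta$, which is negative by (\ref{zeta}).

Suppose that $f=1$, so that $\zeta>1$. By (\ref{Zb}) there is a constant $L_1$ such that the quotient is nonpositive on $\{S^2\ge L_1b\}$ for small $b$. The complementary event has probability $O(b^{1/2})$ and the quotient is $O(b^{-1/2})$ there, so its contribution is bounded. The limit (\ref{quot}) has expectation $-\infty$. By Fatou's lemma, $\{C^0-(1-\alpha)\}/b\to-\infty$.

In both cases $C^0<1-\alpha$ for all sufficiently small $b>0$, as required.
\end{appendices}

\end{document}
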